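\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tdiv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title{Isometry classes of $\G$-structures \\ with no best representative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

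\begin{abstract}
The isometric flow was introduced in order to find, among all $\G$-structures inducing a given metric, one whose torsion has the least $L^2$ norm. We show that such a structure need not exist. Every compact spin $7$-manifold carries a smooth metric for which the infimum is not attained, and for which no $\G$-structure of nearly minimal energy has divergence-free torsion. Minimizing sequences converge to a structure with exactly one singular point. For the same metrics we construct solutions of the isometric flow which exist for all time and whose torsion grows exponentially. The resulting infinite-time singularity is modelled on the radially symmetric steady soliton of Ivey and Karigiannis. The main tool is that adding an arbitrary $3$-form to the Dirac operator can be imitated, in operator norm, by a $C^0$-small change of the metric.
\end{abstract}

\tableofcontents

\section{Introduction}

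Let $\varphi$ be a $\G$-structure on a compact connected manifold $M^7$ without boundary, and write $g$, $\psi$, and $T$ for its metric, $4$-form, and torsion. The metric does not determine $\varphi$. The structures with the same metric and orientation form an infinite-dimensional \emph{isometry class}, and Grigorian~\cite{Gri17} proposed to select a best representative of this class by minimizing the energy
$$ \cE(\varphi) = \int_M |T|^2 . $$
The critical points are the structures with $\tdiv T = 0$, also called \emph{harmonic}. The associated gradient flow is the \emph{isometric flow}
\begin{equation} \label{eq:IF}
\partial_t \varphi = (\tdiv T) \lrcorner \, \psi .
\end{equation}
Two questions lie behind this programme. Does every isometry class contain a minimizer? If a solution of~\eqref{eq:IF} exists for all time, must it converge?

Short-time existence is due to Bagaglini~\cite{Bag}. Grigorian~\cite{Gri19} and Dwivedi--Gianniotis--Karigiannis~\cite{DGK} proved that the flow converges to a harmonic structure when the initial torsion is small in a scale-invariant sense. Fadel--Loubeau--Moreno--S\'a Earp~\cite{FLMS} found finite-time singularities, which Fadel--Loubeau~\cite{FL} interpret in terms of homotopy classes on which $\cE$ has infimum zero. In those examples the isometry class still contains a torsion-free structure, so a best representative exists. Ivey--Karigiannis~\cite{IK} constructed cohomogeneity one solitons, including a steady soliton on $\R^7$.

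Locally the problem is a perturbation of the one for harmonic maps from $\R^7$ to $S^7$, and these dimensions are borderline. By J\"ager--Kaul~\cite{JK} the equator map $x/|x|$ is minimizing for its boundary values, and by Li~\cite{Li1} minimizing maps have at worst isolated singularities. No such singularity is forced by topology, because $\pi_6(S^7) = 0$, and they disappear for generic boundary data~\cite{MS, Li2}. For $\G$-structures on a compact manifold there are no boundary values to prescribe, so a singularity would have to be produced by the metric alone.

In this paper we answer both questions in the negative. We prove that \emph{every compact spin $7$-manifold carries a smooth metric $g$} with the following properties, where $\cE_0$ is the infimum of $\cE$ on the isometry class.
\begin{enumerate}[(i)]
\item No smooth $\G$-structure inducing $g$ has energy $\cE_0$. Every minimizing sequence converges in $W^{1,2}$ to the same structure $\varphi_*$. It is smooth away from one point $p$, near which $|T|^2 \sim 24 \dist(\cdot,p)^{-2}$. (See Theorem~\ref{thm:main}.)
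\item There is $\eps > 0$ such that no smooth $\G$-structure inducing $g$ with $\cE < \cE_0 + \eps$ is harmonic. The torsion is unbounded along every solution of~\eqref{eq:IF} which starts below this level. (See Theorem~\ref{thm:gap}.)
\item There is a smooth solution of~\eqref{eq:IF} on $M \times [0,\infty)$ with $\max_M |T| \sim C e^{\mu t/2}$ for some $C, \mu > 0$. It converges to $\varphi_*$ away from $p$. Its blow-up limit at $p$ is the steady soliton of~\cite{IK}, up to a rotation of $S^7$. (See Theorem~\ref{thm:flow}.)
\end{enumerate}
The metric can be chosen so that the solution in (iii) lies in any prescribed homotopy class of $\G$-structures.

The proof uses spinors. Up to a factor and an additive constant, $\cE$ is $\int |D\sigma|^2$, where $D$ is the Dirac operator and $\sigma$ is the unit spinor of $\varphi$. In Section~\ref{sec:twist} we show that any operator $D + \Theta$, with $\Theta$ a $3$-form, is a norm limit of Dirac operators. In dimension seven such a $\Theta$ is an arbitrary traceless symmetric potential. With this freedom we build in Section~\ref{sec:model} an explicit model whose minimizer is singular. In Section~\ref{sec:metrics} we transfer the singularity to an actual metric. The analysis of the flow is left to Section~\ref{sec:flow}.

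Several ideas are borrowed. The oscillating metrics are in the spirit of Nash~\cite{Nash}, and their second-order effect on the Dirac operator is known on the $3$-torus~\cite{DLV}. Proving minimality by Hardy's inequality goes back to~\cite{JK}, and perturbing isolated singularities in weighted spaces to~\cite{CHS, HM}. Statement (i) is an analogue of Smale's singular area-minimizing hypersurfaces in closed manifolds~\cite{Smale}. Infinite-time convergence to a singular steady state is known for radial semilinear heat equations~\cite{DGLV}. The soliton in (iii) also appears in the corotational finite-time blow-up of the harmonic map flow~\cite{Bie, GIN}.

\begin{rmk}
Our metrics are special: one parameter has to be tuned, as~\cite{Li2} leads one to expect. The failure nevertheless persists in one-parameter families (Remark~\ref{rmk:paths}). We do not decide whether these metrics admit smooth harmonic $\G$-structures of higher energy.
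\end{rmk}

\textbf{Notation.} We write $\Delta = -\nabla^*\nabla$ and $H^1 = W^{1,2}$, and $\|\cdot\|$ is the $L^2$ norm. The notation $a \lesssim b$ means $a \leq Cb$ for a uniform constant $C$. We write $f = O_\infty(r^\gamma)$ if $|\nabla^k f| \leq C_k r^{\gamma-k}$ for all $k$. Throughout, $\delta = \frac35$.

\section{Preliminaries}

In this section we pass to spinors, give a criterion for minimality, and collect what we need about two harmonic maps on $\R^7$.

\subsection{The energy in terms of spinors}

Fix a spin structure on $(M,g)$, with real spinor bundle $S$ of rank $8$. The spinor bundles of all the spin structures are the $S_L = S \otimes L$, where $L$ runs over the finitely many real line bundles on $M$ with their flat orthogonal connections. We use the following standard dictionary~\cite{ACFH, AWW, Gri17, Gri19}. A $\G$-structure with the given metric and orientation is a unit section $\sigma$ of some $S_L$, up to sign. We have $|T| = 2|\nabla\sigma|$, and the flow~\eqref{eq:IF} becomes
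\begin{equation} \label{eq:flow}
\partial_t \sigma = \Delta\sigma + |\nabla\sigma|^2\sigma .
\end{equation}
Its stationary solutions are the harmonic structures. A solution can be continued, with bounds on all derivatives, as long as $|\nabla\sigma|$ stays bounded~\cite{DGK, Gri19}. The Lichnerowicz formula $D^2 = \nabla^*\nabla + \frac14\scal$ gives
\begin{equation} \label{eq:energy}
\cE = 4\|D\sigma\|^2 - \int_M \scal .
\end{equation}
Clifford multiplication identifies $\Lambda^3 T^*M$ with the bundle of traceless symmetric endomorphisms of $S$. For a $3$-form $\Theta$ we consider the self-adjoint operator $P = D + \Theta$ and the functional $\|P\sigma\|^2$ on unit spinors.

\subsection{A criterion for minimality}

Let $\sigma$ be a unit section of $S$ which is smooth away from a point $p$ and satisfies the Euler--Lagrange equation
\begin{equation} \label{eq:EL}
P^2\sigma = \Lambda\sigma \quad \text{on } M \setminus \{p\}
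\end{equation}
for some function $\Lambda$. Assume that $|\nabla\sigma|^2 + |\Lambda| \lesssim r^{-2}$, where $r$ is the distance to $p$. By Hardy's inequality, the quadratic form
$$ \cA(\eta) = \int_M |P\eta|^2 - \Lambda|\eta|^2 $$
is bounded on $\mathcal H = \bigoplus_L H^1(S_L)$. We call $\sigma$ \emph{coercive} if $\cA(\eta) \geq c\|\eta\|_{H^1}^2$ for some $c>0$ and all $\eta$ in some closed hyperplane of $\mathcal H$.

\begin{lemma} \label{lem:criterion}
If $\sigma$ is coercive, then $\cA(\eta) \geq c \dist_{H^1}(\eta, \R\sigma)^2$ on $\mathcal H$. Moreover, $\pm\sigma$ are the only minimizers of $\|P\sigma'\|^2$ among $H^1$ unit sections $\sigma'$ of the bundles $S_L$, and every minimizing sequence converges to $\sigma$ in $H^1$ after changes of sign.
\end{lemma}
\begin{proof}
A point has zero capacity, so~\eqref{eq:EL} holds weakly on $M$. That is, $\cA(\sigma,\cdot) = 0$. Hence $\sigma$ does not lie in the hyperplane, and the first claim follows. For a unit section $\sigma'$ we have
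$$ \|P\sigma'\|^2 - \|P\sigma\|^2 = \|P\sigma'\|^2 - \int_M \Lambda = \cA(\sigma'). $$
All unit sections have the same $L^2$ norm, so this gives the other claims.
\end{proof}

\subsection{The equator map and the steady soliton}

On Euclidean $\R^7$, fix a constant unit spinor $n$ and put $\nu = x/r$. We use the basis $e_1 \cdot n, \dots, e_7 \cdot n, n$ of the spinor space $\R^8$. The spinor $\sC = \nu \cdot n$ is then the equator map $(x/r, 0)$. It is harmonic away from the origin, with $|\nabla\sC|^2 = 6r^{-2}$ and $D\sC = -6r^{-1}n$. Its Jacobi operator on sections $v \perp \sC$ is
$$ J_0 v = -\Delta v - 6r^{-2}v - 2\ip{\nabla\sC}{\nabla v}\sC . $$
Let $A = \{\frac14 < |x| < 1\}$. We measure the behaviour of a section at the origin by
$$ \|v\|_{\pm1,\gamma} = \sup_{0<\rho\leq 1/2} \rho^{-\gamma}\|v(\rho\,\cdot)\|_{W^{\pm1,14}(A)} . $$

\begin{lemma} \label{lem:cone}
Let $\gamma \in (-2,\delta] \setminus \{-1,0\}$. Suppose that $v \in H^1(B_1)$ is a section of $\sC^\perp$ and that $J_0v$ lies in $W^{-1,14}_{\rm loc}$ away from $0$, with $\|J_0v\|_{-1,\gamma-2} < \infty$. Then
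$$ v = a r^{-2}n + \partial_\xi\sC + \Omega\sC + v', \qquad \|v'\|_{1,\gamma} < \infty, $$
for some $a \in \R$, $\xi \in \R^7$, and $\Omega \in \mathfrak{so}(8)$.
\end{lemma}
\begin{proof}
We have $J_0 = -\partial_r^2 - 6r^{-1}\partial_r + r^{-2}J_1$, where $J_1$ acts on the unit sphere. On multiples of $n$ it is the Laplacian on functions minus $6$. On fields tangent to the equator it is the Hodge Laplacian on $1$-forms minus $10$~\cite{Smith}. Its eigenvalues are therefore
$$ \ell(\ell+5) - 6 \quad (\ell\geq0), \qquad \ell(\ell+5) - 10 \quad (\ell \geq 1), \qquad (\ell+1)(\ell+4) - 10 \quad (\ell\geq1). $$
An eigenvalue $\kappa$ gives homogeneous solutions of the degrees $\gamma'$ with $\gamma'(\gamma'+5) = \kappa$. The smallest eigenvalues are $-6, -4, 0, 4$, and the first three have multiplicities $1, 7, 28$. So the only degrees in $[-\frac52, \frac7{10}]$ are $-2, -1, 0$, and the corresponding solutions are the three displayed terms. The assumption $v \in H^1$ excludes degrees below $-\frac52$. The lemma is now the usual asymptotic expansion at a conical point~\cite{LM}: separation of variables gives the $L^2$ bounds on annuli, and interior $L^p$ estimates give the rest.
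\end{proof}

The radially symmetric steady soliton of~\cite[Section 3]{IK} is the smooth harmonic map
$$ Q = \cos G \; \sC + \sin G \; n, \qquad G'' + \frac6r G' + \frac{3}{r^2}\sin 2G = 0, \qquad G(0) = \frac\pi2, \quad G'(0)<0 . $$
(The function $u$ of~\cite{IK} is $\pm(\pi - 2G)$.) We write $Q_\lambda(x) = Q(x/\lambda)$.

\begin{lemma} \label{lem:Q}
After rescaling, $Q = \sC + r^{-2}n + O_\infty(r^{-3})$ at infinity. We have $|\nabla Q|^2 \leq 6r^{-2}$ and $|\nabla Q|^2 \asymp (1+r)^{-2}$. The function $\Psi = (\sin G)^{5/4}$ satisfies $\Psi \asymp (1+r)^{-5/2}$, $|r\Psi'| \lesssim \Psi$, and
$$ \Delta\Psi + \tfrac{25}{24}|\nabla Q|^2\Psi \leq 0 . $$
\end{lemma}
\begin{proof}
We use a trapping region, as in~\cite{Bie}. Put $z = -rG'$, so that $rz' = -5z + 3\sin 2G$. The region $\{0<G<\frac\pi2, \ 0<z<2\sin G\}$ contains the solution for small $r$. It is forward invariant: on $z=0$ we have $z'>0$, on $z = 2\sin G$ we have $r(z - 2\sin G)' = -10\sin G\,(1-\cos G) < 0$, and $r(\log G)' > -2$. Hence $(G,z)$ tends to the node $(0,0)$, whose exponents are $-2$ and $-3$. With $m = 6G - 3\sin 2G > 0$, the equation integrates to
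$$ G(r) = r^{-2}\int_0^r s\,m\,ds - r^{-3}\int_0^r s^2 m\,ds . $$
Since $m = O(G^3)$, both integrals converge at infinity. This gives the expansion, and the equation gives the bounds on its derivatives. The claims about $|\nabla Q|^2 = r^{-2}(z^2 + 6\cos^2G)$ follow from $z < 2\sin G$. Finally, $\Delta\sin G = -|\nabla Q|^2\sin G$ and $|\nabla\log\sin G|^2 \leq 4r^{-2}\cos^2G \leq \frac23|\nabla Q|^2$. Thus
$$ \frac{\Delta\Psi}{\Psi} = -\tfrac54|\nabla Q|^2 + \tfrac5{16}|\nabla\log\sin G|^2 \leq -\tfrac{25}{24}|\nabla Q|^2 . \qedhere $$
\end{proof}

\section{Adding a $3$-form to the Dirac operator} \label{sec:twist}

In this section we show that $D + \Theta$ is a limit of Dirac operators. An automorphism of $TM$ close to the identity takes $g$-orthonormal frames to orthonormal frames of a new metric. It thereby identifies the spinor bundles of the two metrics, for every spin structure~\cite{BG}.

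\begin{prop} \label{prop:twist}
Let $\Theta_t$, $|t| \leq 1$, be a smooth family of $3$-forms supported in a fixed compact subset of an open set $\mathcal U$, and let $\eps>0$. There is a smooth family of metrics $g_t$ with the volume form of $g$, with $|g_t - g| < \eps$, and with $g_t = g$ outside $\mathcal U$, such that
$$ |D_{g_t}\eta - (D_g + \Theta_t)\eta| \leq \eps\,(|\nabla\eta| + |\eta|) $$
pointwise for all spinors $\eta$. Here $\nabla$ is the connection of $g$, and the spinor bundles are identified by an automorphism of $TM$ which is the identity outside $\mathcal U$.
\end{prop}
\begin{proof}
In an orthonormal frame $e_i$ with coframe $e^i$, expanding the spin connection gives
\begin{equation} \label{eq:Dframe}
D = \sum_i e_i\cdot\big(\partial_{e_i} + \tfrac12\tdiv e_i\big) - \tfrac14\Big(\sum_i e^i\wedge de^i\Big)\cdot .
\end{equation}
Suppose first that $\Theta_t$ is a compactly supported multiple of $dx^1\wedge dx^2\wedge dx^3$ in a chart. By Gram--Schmidt we can choose the coframe so that $e^1$ is a multiple of $dx^1$ and $\Theta_t = \frac12 a_t\, dx^1\wedge e^2\wedge e^3$. Let $b$ be a cutoff function equal to $1$ on the supports of the $a_t$. On the span of $e^2$ and $e^3$ define
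$$ H(\phi) = a_t\cos\phi \begin{pmatrix}1&0\\0&-1\end{pmatrix} + b\sin\phi\begin{pmatrix}0&1\\1&0\end{pmatrix}, \qquad \text{so that} \qquad [H,\partial_\phi H] = 2a_t\begin{pmatrix}0&1\\-1&0\end{pmatrix}. $$
Extend $H$ by zero. For large $N$ put $B = \exp(N^{-1/2}H(Nx^1))$, and declare the coframe $\tilde e^i = B_{ij}e^j$ to be orthonormal.

Since $\det B = 1$, the volume form is unchanged. We have $\tilde e_i = e_i + O(N^{-1/2})$. Also $\tdiv\tilde e_i = \tdiv e_i + O(N^{-1/2})$, because in this expression $B$ is differentiated only along $e_2$ and $e_3$, which annihilate $x^1$. The antisymmetric part of $B\,\partial_\phi B$ is $\frac1{2N}[H,\partial_\phi H] + O(N^{-3/2})$. Therefore
\begin{align*}
\sum_i \tilde e^i\wedge d\tilde e^i &= \sum_i e^i\wedge de^i + \tfrac12\sum_{j,k}[H,\partial_\phi H]_{jk}\, e^j\wedge dx^1\wedge e^k + O(N^{-1/2}) \\
&= \sum_i e^i\wedge de^i - 4\Theta_t + O(N^{-1/2}).
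\end{align*}
By~\eqref{eq:Dframe}, this proves the proposition in the special case.

In general, a partition of unity writes $\Theta_t$ as a finite sum of such terms. We add them one at a time, each time starting from the metric produced by the previous step. The Clifford action of the remaining terms changes only by the $C^0$ size of the change of metric. The connection of the previous metric may be large, but it is fixed before the next $N$ is chosen. So the total error can be made smaller than $\eps$.
\end{proof}

\section{A model with a singular minimizer} \label{sec:model}

In this section we construct a pair $(g,\Theta)$ which admits a singular coercive spinor. We first do so on $\R^7$ with cohomogeneity one, and then insert the result into $M$.

\subsection{The model on $\R^7$}

\begin{prop} \label{prop:gadget}
On $\R^7$ there are a radial, compactly supported smooth function $w$ which is constant near $0$, a $3$-form $\Theta$ with compact support in $\R^7\setminus\{0\}$, and a unit spinor $\sigma$, such that the following hold for the metric $g = e^{2w}g_{\rm Eucl}$.
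\begin{enumerate}[(a)]
\item $\sigma$ solves~\eqref{eq:EL} away from $0$. It equals $\sC$ near $0$ and $n$ near infinity.
\item $\cA(\eta) \geq c\int_{\R^7}|\partial\eta|^2\,dx$ for all compactly supported $\eta$, with Euclidean quantities on the right.
\end{enumerate}
\end{prop}
\begin{proof}
Write $g = ds^2 + h^2g_{S^6}$, where $h = re^w$. Put $k = h_s = 1 + rw'$ and $\tau = \log h$. Since $d\tau = k\,d\log r$, we may prescribe $k$ as a function of $\tau$, provided that $k \geq 1$ and $k=1$ for large $|\tau|$. This determines $w$.

Under the conformal change, $D = e^{-w}(D_{\rm Eucl} + 3w'\nu\cdot)$, and the covariant derivative along a vector $X$ tangent to a sphere becomes $\partial_X - \frac12w'X\cdot\nu\cdot$. For $\eta = f_1(s)\,n + f_2(s)\,\nu\cdot n$ this gives
\begin{align}
D\eta &= \Big(\partial_sf_1 + \frac{3(k-1)}{h}f_1\Big)\nu\cdot n - \Big(\partial_sf_2 + \frac{3(k+1)}{h}f_2\Big)n, \label{eq:Dradial}\\
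|\nabla\eta|^2 &= (\partial_sf_1)^2 + (\partial_sf_2)^2 + \frac{3}{2h^2}\big((k-1)^2f_1^2 + (k+1)^2f_2^2\big). \label{eq:nablaradial}
\end{align}
In particular $D$ and $\nabla^*\nabla$ preserve this class of spinors, and on it $\nabla^*\nabla$ can be read off from~\eqref{eq:nablaradial}. We take $\sigma = \cos\vartheta\; n + \sin\vartheta\;\nu\cdot n$ with $\vartheta = \vartheta(\tau)$. Modulo multiples of $\sigma$, we find
$$ D\sigma \equiv \frac{3(k - \cos2\vartheta)}{h}\,\nu\cdot\sigma, \qquad D^2\sigma \equiv \Big(-\frac{(h^6\vartheta_s)_s}{h^6} + \frac{3k\sin2\vartheta}{h^2}\Big)\nu\cdot\sigma . $$

Fix a small $\eps \in (0,\frac12)$. As $\tau$ increases, we choose $k$ and $\vartheta$ in three stages. First $\vartheta = \frac\pi2$ and $k$ rises from $1$ to $\eps^{-1}$. Next $k = \eps^{-1}$ and $\vartheta$ decreases from $\frac\pi2$ to $0$. Finally $\vartheta = 0$ and $k$ returns to $1$. We do all of this so slowly that $|(\log k)_\tau|$, $|\vartheta_\tau|$, and $|\vartheta_{\tau\tau}|$ are at most $\eps$.

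Let $\Theta$ be the traceless symmetric endomorphism which kills $\sigma$, multiplies $\nu\cdot\sigma$ by a function $b$, and multiplies the orthogonal complement of these two spinors by $-b/6$. We set $b=0$ outside the second stage, and during the second stage
$$ b = \frac kh\cdot\frac{k}{3(k-\cos2\vartheta)}\Big(\vartheta_{\tau\tau} + 5\vartheta_\tau - \frac3k\sin2\vartheta\Big). $$
This function is smooth, and $|b| \leq 6\eps k/h$. Since $P^2\sigma = D^2\sigma + \Theta D\sigma$, the choice of $b$ makes the $\nu\cdot\sigma$ component of $P^2\sigma$ vanish. So (a) holds, with $\Lambda = \ip{D^2\sigma}{\sigma} = \frac14\scal + |\nabla\sigma|^2$.

By the Lichnerowicz formula,
$$ \cA(\eta) = \int |\nabla\eta|^2 - |\nabla\sigma|^2|\eta|^2 + 2\ip{D\eta}{\Theta\eta} + |\Theta\eta|^2 . $$
Since $k\geq1$, formula~\eqref{eq:nablaradial} gives $|\nabla\sigma|^2 \leq (6+\eps^2)k^2/h^2$. On the other hand, for $f = |\eta|$ we expand the inequality $\int|\nabla f + \frac{5k}{2h}f\,\partial_s|^2 \geq 0$ and integrate by parts. With Kato's inequality, this gives
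$$ \int|\nabla\eta|^2 \geq \int\Big(\frac{25}4 + \frac52(\log k)_\tau\Big)\frac{k^2}{h^2}|\eta|^2 . $$
Since $\frac{25}{4} > 6$ and $|\Theta| \leq 6\eps k/h$, for small $\eps$ we obtain $\cA(\eta) \geq c\int|\nabla\eta|^2 + r^{-2}|\eta|^2$. This implies (b).
\end{proof}

\subsection{The model on a compact manifold}

Start from any $\G$-structure on $M$. After a homotopy, its metric $g_0$ is Euclidean and its spinor $\sigma_0$ is a constant $n$ on a ball $B_2$ centred at a point $p$.

\begin{lemma} \label{lem:base}
There is a $3$-form $\Theta_0$, vanishing on $B_2$, such that the kernel of $P_0 = D + \Theta_0$ on $\mathcal H$ is $\R\sigma_0$.
\end{lemma}
\begin{proof}
The equation $\Theta_0\sigma_0 = -D\sigma_0$ has smooth traceless symmetric solutions which vanish on $B_2$. Among them, choose one for which the kernel $K$ of $P_0$ has the least dimension. Let $\Theta'$ be supported outside $\overline{B_2}$ and satisfy $\Theta'\sigma_0 = 0$. Then $\int\ip{\Theta'\eta}{\eta} = 0$ for all $\eta\in K$, since otherwise $P_0 + t\Theta'$ would have a smaller kernel for small $t \neq 0$.

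Now let $\eta\in K$ be a section of $S_L$. As $\Theta'$ can be any traceless symmetric endomorphism of $\sigma_0^\perp$, we get $\eta = \sigma_0\otimes f$ outside $B_2$, for a section $f$ of $L$. The equation $P_0\eta=0$ says that $f$ is parallel, and so $f$ extends to a parallel section on $M$. The difference $\eta - \sigma_0\otimes f$ is harmonic in $B_2$ and vanishes on its boundary, so it is zero. If $L$ is nontrivial then $f=0$.
\end{proof}

Rescale the model of Proposition~\ref{prop:gadget} so that it is trivial outside a small ball $B_\rho$, and use it to replace $(g_0,\Theta_0,\sigma_0)$ on that ball. We obtain a triple $(g,\Theta,\sigma)$ on $M$ which solves~\eqref{eq:EL}.

\begin{prop} \label{prop:model}
For small $\rho$, the spinor $\sigma$ is coercive.
\end{prop}
\begin{proof}
We use the $H^1$ norm of $g_0$. Given $\eps>0$, for small $\rho$ there is a logarithmic cutoff $\phi$ with $\phi = 0$ on $B_\rho$, with $\phi = \frac\pi2$ outside $B_1$, and with $|\nabla\phi| \leq \eps/r$. Put $\eta_1 = \cos\phi\;\eta$ and $\eta_2 = \sin\phi\;\eta$. Then
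$$ \cA(\eta) = \cA(\eta_1) + \|P_0\eta_2\|^2 - \int|\nabla\phi|^2|\eta|^2 . $$
Proposition~\ref{prop:gadget}(b) is scale invariant, so $\cA(\eta_1) \geq c\|\eta_1\|_{H^1}^2$. On the hyperplane where $\eta_2$ is $L^2$-orthogonal to $\sigma_0$, Lemma~\ref{lem:base} gives $\|P_0\eta_2\|^2 \geq c\|\eta_2\|_{H^1}^2$. By Hardy's inequality, the last integral is at most $C\eps^2\|\eta\|_{H^1}^2$, and $\|\eta\|_{H^1} \leq C(\|\eta_1\|_{H^1} + \|\eta_2\|_{H^1})$. The constants do not depend on $\eps$ or $\rho$, so the claim follows for small $\eps$.
\end{proof}

\section{Metrics with no best representative} \label{sec:metrics}

In this section we remove $\Theta$ by means of Proposition~\ref{prop:twist}. We fix the model of Proposition~\ref{prop:model} and rescale it. From now on $B_1$ denotes a Euclidean ball about $p$ on which $\Theta=0$ and $\sigma = \sC$.

\subsection{Persistence of the singularity}

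Let $q_0(\eta) = \|P\eta\|^2$. By the Lichnerowicz formula, $q_0$ is the integral of a quadratic expression in $(\eta,\nabla\eta)$ which equals $|\nabla\eta|^2$ on $B_1$. Let $\cQ$ be the Banach space of integrals of quadratic expressions in $(\eta,\nabla\eta)$ whose coefficients are bounded, measurable, and zero on $B_{1/2}$, with the supremum norm on the coefficients.

The Jacobi operator $J$ of $\sigma$ is the part of $P^2 - \Lambda$ which maps sections of $\sigma^\perp$ to sections of $\sigma^\perp$. It equals $J_0$ on $B_1$. Let $X$ be the space of sections of $\sigma^\perp$ which lie in $W^{1,14}$ away from $p$ and have $\|v\|_{1,\delta}<\infty$. Define $Y$ likewise, using $W^{-1,14}$ and $\|\cdot\|_{-1,\delta-2}$. Choose radial cutoff functions $\chi$ and $\chi_1$, equal to $1$ on $B_{1/3}$ and $B_{2/3}$ and supported in $B_{1/2}$ and $B_{5/6}$, respectively.

\begin{lemma} \label{lem:iso}
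The map $(v,\xi,\Omega,a) \mapsto J\big(v + \chi\,\Omega\sC - \chi\,\partial_\xi\sC + a\chi_1r^{-2}n\big)$ is an isomorphism from $X\oplus\R^7\oplus\mathfrak{so}(8)\oplus\R$ to $Y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:criterion}, $\cA$ is coercive on $H^1$ sections of $\sigma^\perp$, so $J\colon H^1\to H^{-1}$ is invertible. All the sections in the statement lie in $H^1$, and the four terms are independent, so the map is injective. Since $Y\subset H^{-1}$, surjectivity follows from interior regularity and Lemma~\ref{lem:cone}.
\end{proof}

The parameters $\xi$ and $\Omega$ move and rotate the singularity. The parameter $a$ is a genuine obstruction, which we remove by varying $\Theta$. We have $J(\chi_1r^{-2}n) = f(r)\,n$, with $f$ supported in $\{\frac23\leq r\leq\frac56\}$. Let $\Theta_1$ be the traceless symmetric endomorphism which kills $\sC$, multiplies $n$ by $-rf/6$, and is scalar on their orthogonal complement. Then
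\begin{equation} \label{eq:Theta1}
D(\Theta_1\sigma) + \Theta_1D\sigma = J(\chi_1r^{-2}n).
\end{equation}
Define $q_1\in\cQ$ by $q_1(\eta) = 2\int\ip{P\eta}{\Theta_1\eta}$.

\begin{prop} \label{prop:persist}
There is a smooth function $\beta$ near $0\in\cQ$, with $\beta(0) = 0$ and $d\beta_0(q_1) = -1$, which has the following property. Suppose that $q$ is small, that $\beta(q) = 0$, and that $q_0 + q = \|D_{g'}\cdot\|^2$ for a smooth metric $g'$ which equals $g$ on $B_{1/2}$. Then the pair $(g',0)$ has a coercive spinor $\sigma_*$, which is smooth away from a point $\xi$ close to $p$ and satisfies
$$ \sigma_*(\xi + x) = e^{\Omega}\sC(x) + O_\infty(|x|^\delta) $$
for some small $\Omega\in\mathfrak{so}(8)$.
\end{prop}
\begin{proof}
For small $v \in X$, put $\sigma_v = (\sigma+v)/|\sigma+v|$. For small $(\xi,\Omega)$, put $\Phi(x) = x + \chi(x)\xi$ and $\Pi\eta = (e^{\chi\Omega}\eta)\circ\Phi^{-1}$. The form $q_0\circ\Pi$ depends smoothly on $(\xi,\Omega)$, and its integrand differs from that of $q_0$ only on $B_{1/2}\setminus B_{1/3}$. Also $q\circ\Pi = q$ for $q\in\cQ$.

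Let $\cG(v,\xi,\Omega,q)$ be half the first variation of $v\mapsto(q_0\circ\Pi + q)(\sigma_v)$. It is the sum of a divergence which is affine in $\nabla v$ and a term which is at most quadratic in $\nabla v$. In dimension seven, $W^{1,14}\subset C^0$ and $L^7\subset W^{-1,14}$. On $B_{1/3}$ the operator is scale covariant and vanishes at $v=0$. Hence $\cG$ is a smooth map into $Y$.

By~\eqref{eq:Theta1}, the derivative of $\cG(v,\xi,\Omega,q + aq_1)$ with respect to $(v,\xi,\Omega,a)$ at the origin is the isomorphism of Lemma~\ref{lem:iso}. The implicit function theorem gives a locally unique zero $(v,\xi,\Omega,a)$ which depends smoothly on $q$. Set $\beta(q) = a$. By uniqueness, $\beta(q + tq_1) = \beta(q) - t$.

Under the stated hypotheses, $\sigma_* = \Pi\sigma_v$ is a continuous weak solution of the Euler--Lagrange equation of $g'$ away from $\xi$, of class $W^{1,14}$. So it is smooth there. Schauder estimates on annuli give the expansion.

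It remains to check coercivity. Write $q' = q_0\circ\Pi + q$, and use the same symbol for its bilinear form. After pulling back by $\Pi$, the form $\cA$ of $\sigma_*$ becomes
$$ \cA'(\eta) = q'(\eta) - q'(\sigma_v, |\eta|^2\sigma_v). $$
For $q=0$ this is the form $\cA$ of the model. On each dyadic annulus about $p$, and on the rest of $M$, we apply H\"older's inequality with $\nabla v\in L^{14}$ and $H^1\subset L^{14/5}$. Summing and using Hardy's inequality gives
$$ |\cA'(\eta) - \cA(\eta)| \lesssim \big(\|v\|_X + |\xi| + |\Omega| + \|q\|\big)\,\|\eta\|_{H^1}^2 . $$
So for small $q$, the form $\cA'$ is coercive on the same hyperplane as $\cA$.
\end{proof}

Now apply Proposition~\ref{prop:twist} to $\Theta + t\Theta_1$, with $\mathcal U = M\setminus\overline{B_{1/2}}$. We obtain metrics $g_t$ with $\|D_{g_t}\cdot\|^2 = q_0 + q^{(t)}$, where $q^{(t)} = tq_1 + O(t^2+\eps)$ in $\cQ$. Thus
\begin{equation} \label{eq:crossing}
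\beta(q^{(t)}) = -t + O(t^2 + \eps).
\end{equation}
Fix a small $t_0>0$, and then take $\eps \ll t_0$. The continuous function~\eqref{eq:crossing} changes sign on $[-t_0,t_0]$, so it has a zero. From now on $g$ denotes the metric $g_t$ at such a zero, and $p$ denotes the singular point of the spinor $\sigma_*$ given by Proposition~\ref{prop:persist}. This leads to our first main result.

\begin{thm} \label{thm:main}
Every compact connected spin $7$-manifold has a smooth metric $g$ for which $\cE$ does not attain its infimum $\cE_0$ on the smooth $\G$-structures inducing $g$. Every minimizing sequence converges in $W^{1,2}$ to the same structure $\varphi_*$. It is smooth and harmonic away from one point $p$, and $\dist(\cdot,p)^2|T|^2\to24$ at $p$.
\end{thm}
\begin{proof}
Near $p$, the spinor $\sigma_*$ stays close to an equator. On a small ball $B_\rho(p)$ we can therefore interpolate smoothly between $\sigma_*$ and a pole, which changes the energy by $O(\rho^5)$. So $\cE_0$ is the energy of $\sigma_*$. The theorem now follows from~\eqref{eq:energy} and Lemma~\ref{lem:criterion}, with $\varphi_*$ the structure of $\sigma_*$.
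\end{proof}

\begin{rmk} \label{rmk:paths}
The change of sign in~\eqref{eq:crossing} is stable. Hence every path of smooth metrics which is sufficiently $C^1$-close to $(g_t)$, and agrees with it on $B_{1/2}$, contains a metric as in Theorem~\ref{thm:main}.
\end{rmk}

\subsection{An energy gap} \label{sec:gap}

We rescale $g$ once more, and rotate the trivialization of $S$ near $p$ by a constant element of $\mathrm{SO}(8)$. Then $B_1 = B_1(p)$ is Euclidean, $\nabla$ is the trivial connection on it, and $\sigma_* = \sC + O_\infty(r^\delta)$. Put $e_* = |\nabla\sigma_*|^2$. Since now $\Theta=0$, we have
$$ \cA(\eta) = \int_M|\nabla\eta|^2 - e_*|\eta|^2 . $$

\begin{thm} \label{thm:gap}
There is $\eps>0$ such that no smooth $\G$-structure inducing $g$ with $\cE<\cE_0+\eps$ is harmonic. Every smooth solution of~\eqref{eq:IF} which starts below this level has unbounded torsion on its maximal interval of existence.
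\end{thm}
\begin{proof}
Suppose that $\sigma_j$ are smooth and harmonic, with energies tending to $\cE_0$. By Lemma~\ref{lem:criterion} we may assume that they are sections of $S$ and that $W_j = \sigma_j - \sigma_*$ has $\eps_j = \|W_j\|_{H^1}\to0$. We drop the index on $\sigma_j$ and $W_j$, and write $e = |\nabla\sigma|^2$. Then
\begin{equation} \label{eq:W}
\Delta W = -e_*W - (e - e_*)\sigma, \qquad \ip{W}{\sigma_*} = -\tfrac12|W|^2 .
\end{equation}
The second identity and Lemma~\ref{lem:criterion} give $\cA(W)\geq c\eps_j^2$.

By the $\eps$-regularity theorem of~\cite{DGK, Gri19}, applied to stationary solutions, $\sigma\to\sigma_*$ smoothly away from $p$. Since $e - e_* = \ip{\nabla\sigma+\nabla\sigma_*}{\nabla W}$, the first equation in~\eqref{eq:W} is linear in $W$. So every subsequence of $W/\eps_j$ has a further subsequence which converges smoothly away from $p$, to an $H^1$ Jacobi field $v\perp\sigma_*$. Then $\cA(v) = 0$, and so $v=0$. Thus $W = o(\eps_j)$ in $C^\infty_{\rm loc}(M\setminus\{p\})$. In particular,
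\begin{equation} \label{eq:conc}
\int_{B_1}r^\delta\big(|\nabla W|^2 + r^{-2}|W|^2\big) = o(\eps_j^2).
\end{equation}

Both $\sigma$ and $\sigma_*$ satisfy the Pohozaev identity $5\int_{B_1}|\nabla u|^2 = \int_{\partial B_1}(|\nabla u|^2 - 2|\partial_ru|^2)$. The equation of $\sigma_*$ also gives
$$ \int_{B_1}(e - e_*) = \int_{B_1}\big(|\nabla W|^2 - e_*|W|^2\big) + 2\int_{\partial B_1}\ip{\partial_r\sigma_*}{W}. $$
We subtract the two Pohozaev identities, integrate by parts along $\partial B_1$, and use the equation of $\sigma_*$ again. All terms quadratic in $W$ on $\partial B_1$ or outside $B_1$ are $o(\eps_j^2)$. With $K = r\partial_r\sigma_*$, the result is
$$ 5\cA(W) = 2\int_{\partial B_1}\big(\ip{\partial_rK}{W} - \ip{K}{\partial_rW}\big) + o(\eps_j^2). $$
Dilations preserve the equation on $B_1$, so $K \perp \sigma_*$ satisfies $\Delta K = -e_*K - 2\ip{\nabla\sigma_*}{\nabla K}\sigma_*$. By Green's formula and~\eqref{eq:W}, the boundary integral equals
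$$ \int_{B_1}\ip{\nabla\sigma_*}{\nabla K}|W|^2 + (e - e_*)\ip{K}{W}. $$
We have $K = O_\infty(r^\delta)$ and $|W|\leq2$, so this is $o(\eps_j^2)$ by~\eqref{eq:conc}. Hence $\cA(W) = o(\eps_j^2)$, a contradiction.

A solution of~\eqref{eq:IF} with bounded torsion exists for all time and subconverges smoothly to a harmonic structure, with no increase of energy. This proves the second claim.
\end{proof}

\section{An infinite-time singularity} \label{sec:flow}

In this section we construct a global solution of~\eqref{eq:flow} which converges to $\sigma_*$. It approaches $\sigma_*$ along an eigenfunction of the Jacobi operator, and the singularity is replaced by a shrinking copy of $Q$. We keep the notation of Section~\ref{sec:gap}, and extend $r$ from $B_1$ to a smooth positive function on $M\setminus\{p\}$.

\subsection{The approximate solution}

Let $J$ now be the Jacobi operator of $\sigma_*$, that is, the self-adjoint operator defined by $\cA$ on sections of $\sigma_*^\perp$. It has an orthonormal basis of eigenfunctions $v_j$, with eigenvalues $\mu_j>0$ tending to infinity, and
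\begin{equation} \label{eq:eigen}
\Delta v_j + e_*v_j = -\mu_jv_j - 2\ip{\nabla\sigma_*}{\nabla v_j}\sigma_* .
\end{equation}

\begin{lemma}
Near $p$ we have $v_j = a_jr^{-2}n + O_\infty(r^{\delta-2})$, and $a_j\neq0$ for some $j$.
\end{lemma}
\begin{proof}
Identify $\sigma_*^\perp$ with $\sC^\perp$ near $p$ by orthogonal projection. Then $J$ equals $J_0$ up to terms of relative size $r^\delta$. Since $v_j\in H^1$, interior estimates give $v_j = O_\infty(r^{-5/2})$. Applying Lemma~\ref{lem:cone} with $\gamma = \delta-\frac52$, and then with $\gamma = \delta - 2$, gives the expansion.

Let $F_k$ be the projection of $\chi r^{-k}n$ to $\sigma_*^\perp$, where $\chi$ is a cutoff function near $p$. For $k=2,3$ we have $JF_k = O(r^{\delta-k-2})$ away from $p$. Since $\delta>\frac12$, the section $F_2$ lies in the domain of $J$, and $F_3$ and $rJF_3$ lie in $L^2$. By Hardy's inequality, the functional
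$$ \ell(v) = \int_M\ip{Jv}{F_3} - \ip{v}{JF_3} $$
is continuous in the graph norm of $J$. If $v = ar^{-2}n + O_\infty(r^{\delta-2})$, Green's formula gives $\ell(v) = |S^6|\,a$. So $\ell(F_2)\neq0$. The eigenfunction expansion of $F_2$ converges in the graph norm, and hence $\ell(v_j)\neq0$ for some $j$.
\end{proof}

Fix an eigenfunction $v = r^{-2}n + O_\infty(r^{\delta-2})$, with eigenvalue $\mu$. For small $\lambda_0>0$ put
$$ \lambda = \lambda_0e^{-\mu t/2}, \qquad \varrho = \lambda + r, \qquad \omega = \lambda^2\varrho^{-2}. $$
All implicit constants below are independent of $\lambda_0$ and $t$, and $o(1)$ refers to $\lambda\to0$. Let $\chi$ equal $1$ on $B_{1/2}$ and be supported in $B_1$, and let $\chi_0$ equal $0$ on $[0,1]$ and $1$ on $[2,\infty)$. We define $U = \widetilde U/|\widetilde U|$, where
$$ \widetilde U = \begin{cases} Q_\lambda + \chi_0(r/\lambda)\big(\sigma_* - \sC + \lambda^2(v - r^{-2}n)\big), & r\leq2\lambda, \\[2pt] \sigma_* + \lambda^2v + \chi\,\big(Q_\lambda - \sC - \lambda^2r^{-2}n\big), & r\geq2\lambda. \end{cases} $$
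The two formulas agree for $2\lambda \leq r \leq \frac12$, so $U$ is a smooth unit spinor on $M$. Write $e_U = |\nabla U|^2$. By Lemma~\ref{lem:Q}, for all $k \geq 0$,
\begin{equation} \label{eq:U}
|\nabla^k U|\lesssim\varrho^{-k}, \qquad |U-\sigma_*| + r^2|e_U - e_*|\lesssim\omega, \qquad |\nabla^k(U - Q_\lambda)|\lesssim\varrho^{\delta-k} \ \text{ on } B_{1/2}.
\end{equation}
Treating $r\leq\sqrt\lambda$ and $r\geq\sqrt\lambda$ separately, and using $|\nabla Q_\lambda|^2\leq6r^{-2}$, we also get
\begin{equation} \label{eq:eU}
e_U\leq e_* + o(1)\,r^{-2}.
\end{equation}

\begin{lemma} \label{lem:residual}
The error $\cR = \partial_tU - \Delta U - e_UU$ satisfies $|\cR|\lesssim\lambda^3\varrho^{\delta-5}$.
\end{lemma}
\begin{proof}
Fix a large constant $R$. For $r\leq R\lambda$, the claim follows from~\eqref{eq:U}, since $Q_\lambda$ is harmonic and $|\partial_tU|\lesssim1$. For $r\geq\frac12$ we have $U = \sigma_* + \lambda^2v + O(\lambda^3)$ in $C^2$, and the claim follows from $Jv = \mu v$.

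Now let $R\lambda\leq r\leq\frac12$. Write $\mathcal T(u) = \Delta\hat u + |\nabla\hat u|^2\hat u$, where $\hat u = u/|u|$. Let $L_*$ and $L_0$ be the linearizations of $\mathcal T$ at $\sigma_*$ and $\sC$, and let $N_*$ and $N_0$ be the remainders. Put
$$ z = Q_\lambda - \sC - \lambda^2r^{-2}n = O_\infty(\lambda^3r^{-3}), \qquad w = \lambda^2v + z, \qquad w_0 = \lambda^2r^{-2}n + z . $$
Since $\mathcal T(\sC + w_0) = 0$ and $L_0(r^{-2}n) = 0$, we have $L_0z + N_0(w_0) = 0$. Therefore
$$ \mathcal T(\widetilde U) = -\mu\lambda^2v + (L_* - L_0)z + N_*(w) - N_0(w_0). $$
Here $\sigma_* - \sC = O_\infty(r^\delta)$ and $w - w_0 = O_\infty(\lambda^2r^{\delta-2})$. So $(L_*-L_0)z = O(\lambda^3r^{\delta-5})$ and $N_*(w) - N_0(w_0) = O(\lambda^4r^{\delta-6})$. Finally, $\partial_tU = -\mu\lambda^2v + O(\lambda^3r^{-3})$.
\end{proof}

\subsection{A priori estimates}

Choose $\alpha\in(\frac{29}{10},3)$ such that $\alpha\mu/2$ is not an eigenvalue of $J$, and let $I = \{j : \mu_j<\alpha\mu/2\}$. This set is finite and nonempty.

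\begin{lemma} \label{lem:coercive}
There are $c,C>0$ such that, for all $\eta\in H^1(S)$,
$$ \cA(\eta) - \tfrac{\alpha\mu}2\|\eta\|^2 + C\Big(\|\ip{\eta}{\sigma_*}\|^2 + \sum_{j\in I}\ip{\eta}{v_j}_{L^2}^2\Big) \geq c\|\eta\|_{H^1}^2 . $$
\end{lemma}
\begin{proof}
Otherwise there are $\eta_k$ of unit $H^1$ norm which violate the inequality with $C = k$ and $c = 1/k$. A weak limit $\eta$ is pointwise orthogonal to $\sigma_*$, is $L^2$-orthogonal to $v_j$ for $j \in I$, and satisfies $\cA(\eta)\leq\frac{\alpha\mu}{2}\|\eta\|^2$. So $\eta=0$. Along a subsequence, we then have $\eta_k\to0$ in $L^2$ and $\cA(\eta_k)\to0$. This contradicts Lemma~\ref{lem:criterion}.
\end{proof}

Choose smooth sections $\tilde v_j$ of $\sigma_*^\perp$, supported away from $p$, with $\ip{\tilde v_j}{v_k}_{L^2} = \delta_{jk}$ for $j,k\in I$. For $\zeta\in\R^I$ with $|\zeta|\leq2$, let $\sigma(t)$ be the solution of~\eqref{eq:flow} which starts from the normalization of $U(0) + \lambda_0^\alpha\sum\zeta_j\tilde v_j$. Put
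$$ W = \sigma - U, \qquad e = |\nabla\sigma|^2, \qquad y_j = \lambda^{-\alpha}\ip{W}{v_j}_{L^2} \quad (j\in I). $$
Then $|W(0)|\lesssim\lambda_0^\alpha$ and $y(0) = \zeta + O(\lambda_0^2)$. Fix $K>1+\sup\varrho|\nabla U|$, independent of $\lambda_0$.

\begin{prop} \label{prop:bootstrap}
For small $\lambda_0$ the following holds. As long as $|y|\leq3$, the solution continues to exist, and it satisfies
$$ \varrho|\nabla W| = o(1), \qquad |W|\lesssim\lambda^{14/5}\varrho^{-5/2}, \qquad y_j' = \big(\tfrac{\alpha\mu}2 - \mu_j\big)y_j + o(1). $$
\end{prop}
\begin{proof}
By continuity, it suffices to prove these estimates on an interval $[0,t_1]$ on which $|y|\leq3$ and
\begin{equation} \label{eq:boot}
\varrho|\nabla\sigma|\leq K, \qquad |W|\leq\mathsf h := \lambda^{13/5}\varrho^{-5/2}.
\end{equation}
Indeed, \eqref{eq:boot} holds strictly at $t=0$, the estimates improve it strictly for small $\lambda_0$, and the gradient bound allows the solution to be continued.

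\emph{Derivatives.} The function $\varrho$ changes by a bounded factor on backward parabolic cylinders of radius $c\varrho$. The initial data satisfy $|\nabla^k\sigma|\lesssim\varrho^{-k}$ for each $k$. Local $L^p$ and Schauder estimates and~\eqref{eq:boot} give the same bounds on $[0,t_1]$. Interpolating between $W$ and $\nabla^2W$ on balls of radius $c\varrho$ gives
\begin{equation} \label{eq:grad}
\varrho|\nabla W| + \varrho^2|e - e_U|\lesssim\sqrt{\mathsf h}\lesssim\lambda^{1/20}.
\end{equation}
We also have $\mathsf h\lesssim\omega$. So by~\eqref{eq:U} and the identity $\ip{W}{U} = -\frac12|W|^2$,
\begin{equation} \label{eq:normal}
|\sigma-\sigma_*|\lesssim\omega, \qquad |\ip{W}{\sigma_*}|\lesssim\omega|W|.
\end{equation}

\emph{The low modes.} The equation for $W$ is
$$ \partial_tW = \Delta W + e\sigma - e_UU - \cR, \qquad e\sigma - e_UU = e_*W + (e_U - e_*)W + (e - e_U)\sigma . $$
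We pair it with $v_j$ and use~\eqref{eq:eigen}, noting that $\ip{\sigma}{v_j} = \ip{\sigma-\sigma_*}{v_j}$ and $v_j = O_\infty(r^{-2})$. By~\eqref{eq:U},~\eqref{eq:grad},~\eqref{eq:normal}, and Lemma~\ref{lem:residual},
$$ \Big|\Big(\frac d{dt} + \mu_j\Big)\ip{W}{v_j}_{L^2}\Big| \lesssim \int_M\omega\sqrt{\mathsf h}\,r^{-4} + |\cR|\,r^{-2} \lesssim \lambda^{33/10}\int_0^1\varrho^{-13/4}r^2\,dr + \lambda^3 \lesssim \lambda^3 . $$
Since $\alpha<3$, this is the claimed equation for $y_j$.

\emph{The $L^2$ norm.} Both $\sigma$ and $U$ have unit length, so
\begin{equation} \label{eq:key}
\ip{W}{e\sigma - e_UU} = \tfrac12(e + e_U)|W|^2 .
\end{equation}
Since $\delta>\frac12$, Lemma~\ref{lem:residual} gives $\|r\cR\|\lesssim\lambda^3$. From~\eqref{eq:eU},~\eqref{eq:grad}, and Hardy's inequality we obtain
$$ \frac12\frac d{dt}\|W\|^2 \leq -\cA(W) + o(1)\|W\|_{H^1}^2 + C\lambda^3\|W\|_{H^1}. $$
By~\eqref{eq:normal} and $\omega\leq\lambda/r$, we have $\|\ip{W}{\sigma_*}\|\lesssim\lambda\|W\|_{H^1}$. Lemma~\ref{lem:coercive} and $|y|\leq3$ then give
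$$ \frac d{dt}\|W\|^2\leq-(\alpha\mu + c)\|W\|^2 + C\lambda^{2\alpha}. $$
Hence $\|W\|\lesssim\lambda^\alpha$.

\emph{The pointwise bound.} Fix a small $r_1>0$. On $\{r\geq r_1\}$ we interpolate between the $L^2$ norm and the $C^k$ norm for a large fixed $k$, and obtain $|W|\lesssim\lambda^{14/5}$. On $B_{r_1}$, at points where $W\neq0$, Kato's inequality and~\eqref{eq:key} give
$$ (\partial_t - \Delta)|W|\leq\tfrac12(e + e_U)|W| + |\cR| . $$
By~\eqref{eq:U},~\eqref{eq:grad}, and Lemma~\ref{lem:Q}, we have $\frac12(e+e_U)\leq\frac{49}{48}|\nabla Q_\lambda|^2$ on $B_{r_1}$ if $r_1$ and $\lambda_0$ are small. Consider the barrier
$$ \mathsf b = \lambda^{3/10}\Psi(r/\lambda)\asymp\lambda^{14/5}\varrho^{-5/2}. $$
It satisfies $|\partial_t\mathsf b|\lesssim\mathsf b$. For small $r_1$ and $\lambda_0$, Lemma~\ref{lem:Q} therefore gives
$$ \big(\partial_t - \Delta - \tfrac12(e+e_U)\big)\mathsf b \geq (c\varrho^{-2} - C)\,\mathsf b \geq c'\lambda^{14/5}\varrho^{-9/2} > |\cR| . $$
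The last step uses Lemma~\ref{lem:residual} and $\delta>\frac12$. A fixed multiple of $\mathsf b$ dominates $|W|$ at $t=0$ and on $\partial B_{r_1}$. By the maximum principle it dominates $|W|$ on $B_{r_1}\times[0,t_1]$.
\end{proof}

\subsection{Global existence and asymptotic behaviour}

We claim that for some $\zeta$ we have $|y(t)|<1$ for all $t\geq0$. Otherwise, for each $\zeta$ let $t(\zeta)$ be the first time at which $|y|\geq1$. The coefficients $\frac{\alpha\mu}2-\mu_j$ are positive for $j \in I$, so Proposition~\ref{prop:bootstrap} shows that $|y|$ is strictly increasing whenever $1\leq|y|\leq3$. Hence $t(\zeta)$ is continuous. The value of $y/|y|$ at time $t(\zeta)$ then defines a continuous map from the ball $\{|\zeta|\leq2\}$ to the unit sphere. On the boundary we have $t(\zeta)=0$, and the map is homotopic to $\zeta/|\zeta|$. This is impossible.

For such a $\zeta$ the solution is global, and the estimates of Proposition~\ref{prop:bootstrap} hold for all time. Together with~\eqref{eq:U} and the bounds $|\nabla^k\sigma|\lesssim\varrho^{-k}$, they prove the following.

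\begin{thm} \label{thm:flow}
For the metric $g$ of Theorem~\ref{thm:main} there are $\mu,\lambda_0>0$ and a smooth solution $\varphi(t)$, $t\in[0,\infty)$, of the isometric flow with the following behaviour as $t\to\infty$, where $\lambda = \lambda_0e^{-\mu t/2}$.
\begin{enumerate}[(a)]
\item $\varphi(t)\to\varphi_*$ smoothly on compact subsets of $M\setminus\{p\}$.
\item In the trivialization of Section~\ref{sec:gap}, the rescaled spinors $\sigma(p+\lambda x,t)$ converge smoothly on compact subsets of $\R^7$ to the steady soliton $Q$.
\item $\lambda\max_M|T|\to2\max|\nabla Q|$. In particular, the torsion grows exponentially and the flow does not converge smoothly.
\end{enumerate}
\end{thm}

\begin{rmk}
Up to a diffeomorphism and a rotation close to the identity, $\sigma(0)$ is uniformly close to the spinor of Section~\ref{sec:model} with its singularity filled in by $Q_{\lambda_0}$. For that spinor the angle $\vartheta$ of Proposition~\ref{prop:gadget} runs from $0$ up to $\frac\pi2$ and back to $0$, so it is homotopic to $\sigma_0$. Thus $\varphi(t)$ is homotopic to the arbitrary $\G$-structure from which the construction started.
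\end{rmk}

\end{document}
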